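\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title{A short proof of positivity for cocores and spetsial cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerber and Norton determined when cocores and spetsial cores exist in every rank, by factorizing their generating functions and applying the Granville--Ono theorem. We give a short proof of their result that uses neither generating functions nor the Granville--Ono theorem: a core of any given rank is written down from one representation of an integer as a sum of three squares. The same cores settle the open cases of their conjecture on defect $0$ unipotent blocks of even-dimensional orthogonal groups.
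\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

For $d\geq 4$, every natural number is the size of a $d$-core partition. This is the theorem of Granville and Ono \cite{Ono1994,GO1996}, and it provides the symmetric groups with blocks of defect $0$ in all characteristics $p\geq5$. For finite classical groups and imprimitive spetses, partitions give way to charged $\ell$-partitions, size to rank, and $d$-cores to Malle's spetsial $d$-cores \cite{Malle1995}, which in level $\ell=2$ are Olsson's $d$-cocores \cite{Olsson1986}. Gerber and Norton recently proved the counterpart of the Granville--Ono theorem for these objects \cite{GN}. The purpose of this note is to give a simpler proof.

\medskip

\textbf{Positivity and main result.}
Let $z^\ell_{d,\si}(n)$ count the spetsial $d$-cores of level $\ell$ and rank $n$ whose charge has sum $\si$. For $\ell\geq2$, $d\geq1$ and $\si\in\{0,1\}$, the two positivity theorems of \cite[\S3.2 and \S4.2]{GN} together say that
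\[
z^\ell_{d,\si}(n)>0\ \text{ for all } n\geq0
\qquad\Longleftrightarrow\qquad
d\geq 2\ \text{ or }\ \ell\geq 5-\si .
\]
This is Theorem~\ref{thm_main} below. The proof in \cite{GN}, which is the only one we know of, uses level-rank duality and a Littlewood decomposition to factorize the generating function. It then invokes the Granville--Ono theorem for $d\geq4$, and treats $d\leq 3$ using Robbins' description of the $3$-cores, theta function identities and Legendre's Three-Square Theorem.

\medskip

Of these ingredients we keep only Legendre's theorem. That one cannot be avoided, as it is itself an easy consequence of Theorem~\ref{thm_main} (Remark~\ref{rem_legendre}). Directly from the definitions, spetsial $d$-cores correspond to $d\times\ell$ arrays of integers $x_{ij}$ with sum $\si$, and the rank is
\[
F(x)=\sum_{i=0}^{d-1}\sum_{j=1}^{\ell}\left(d\binom{x_{ij}}{2}+i\,x_{ij}\right).
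\]
The key observation is that for $\ell\geq2$, each linear coefficient $i$ occurs at least twice. Adding $(t,-t)$ to the pair $(x_{i1},x_{i2})$ therefore preserves both the sum of the entries and $\sum i\,x_{ij}$. So we may first fix the remainder of the rank modulo $d$, and then adjust the quotient independently, using one pair for each of three squares. This handles all $d\geq3$ at once. A single change of variables takes care of $d=1$ and $d=2$.

\medskip

For $\ell=1$, the polynomial $F$ is that of Garvan, Kim and Stanton \cite[Bijection 2]{GKS1990}, and the idea of specializing it to reach sums of squares appears in \cite{GO1996} and in Kiming's note \cite{Kiming}. Related polynomials for core multipartitions are studied in \cite{CGJL}. Our coordinates are the ones underlying the core-quotient constructions of \cite{Olsson1986,Malle1995}; in \cite{GN} they form the charge of the spetsial level-rank dual. The three classical ternary polynomials of Lemma~\ref{lem_ternary} are also used in \cite{GN}, and our construction for $d=1$ is essentially that of \cite[\S4.1]{GN}. The main new step is the construction for $d\geq3$.

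\medskip

\textbf{Applications in representation theory.}
Because our cores are explicit, we can control their charge, and so distinguish type $D$ from type ${}^2D$. In Section~\ref{sec_appl}, which is not needed for the main theorem, this gives the open cases of the conjecture on orthogonal groups in \cite[\S3.3]{GN}. It also gives the five cases in level $2$ for which \cite[Table 2]{GN} asserts or conjectures the existence of $(e,\bs)$-cores of every size. We do not revisit the generating functions listed in that table.

\section{Spetsial cores and their rank}

\subsection{Charged multipartitions and symbols: basic definitions}

We write $\N=\{0,1,2,\ldots\}$, and $\binom{t}{2}=t(t-1)/2$ for every $t\in\Z$. A \emph{charged $\ell$-partition} $|\bla,\bsig\rangle$ consists of a tuple of partitions $\bla=(\la^1,\ldots,\la^\ell)$ and a \emph{charge} $\bsig=(\si_1,\ldots,\si_\ell)\in\Z^\ell$. We call $\si=\si_1+\cdots+\si_\ell$ the \emph{total charge}, and we identify $|\bla,\bsig\rangle$ with its \emph{symbol}
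\[
S=\{(\la^j_k-k+\si_j,\;j)\mid k\geq1,\ 1\leq j\leq \ell\}\subset \Z\times\Z/\ell\Z .
\]
An element $(\be,j)\in S$ is a \emph{bead} in column $\be$ and row $j$. The symbols are exactly the sets that differ in finitely many elements from $V=\{(\be,j)\mid \be<0\}$, and
\begin{equation}\label{eq_charge}
\si=|S\setminus V|-|V\setminus S|.
\end{equation}
The same count restricted to row $j$ gives $\si_j$. Our columns are numbered one lower than in \cite{GN}, which affects neither of the next two definitions. Both are due to Malle \cite{Malle1995}; see also \cite[\S\S2.4--2.5]{GN}.

\begin{Def}\label{def_core}
Let $d\geq 1$. A symbol $S$ is a \emph{spetsial $d$-core} if $(\be,j)\in S$ implies $(\be-d,j+1)\in S$. When $\ell=2$, it is also called a \emph{$d$-cocore}.
\end{Def}

\begin{Def}\label{def_rank}
Choose $N$ such that all columns $\be<-N$ of $S$ are full, and let $\gamma=\ell N+\si$ be the number of beads in the other columns. The \emph{rank} of $S$ is
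\[
\rk(S)=\sum_{(\be,j)\in S,\ \be\geq -N}(\be+N)-\left\lfloor\frac{(\gamma-1)(\gamma-\ell+1)}{2\ell}\right\rfloor .
\]
\end{Def}

Increasing $N$ by $1$ adds $\gamma$ to both the sum and the fraction, so the choice of $N$ is immaterial.

\subsection{The rank as a quadratic polynomial}

For an array of integers $x=(x_{ij})$, indexed by $0\leq i<d$ and $1\leq j\leq\ell$, let $F(x)$ be as in the introduction and set
\[
S(x)=\{(i+kd,\;j-k)\mid 0\leq i<d,\ 1\leq j\leq \ell,\ k\in\Z,\ k<x_{ij}\}.
\]

\begin{Prop}\label{prop_param}
Let $\si\in\{0,1\}$. The map $x\mapsto S(x)$ is a bijection from the arrays with sum $\si$ to the spetsial $d$-cores with total charge $\si$, and $\rk(S(x))=F(x)$.
\end{Prop}

\begin{proof}
Let $S$ be any symbol with total charge $\si$, and take $N\geq0$ in Definition~\ref{def_rank}. We have
\[
\frac{(\gamma-1)(\gamma-\ell+1)}{2\ell}=\ell\binom N2+\si N+\frac{(1-\si)(\ell-1-\si)}{2\ell},
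\]
and the last term lies in $[0,1)$. Hence $\rk(S)$ is the sum of the $\be$ over the beads of $S$ with $\be\geq-N$, plus $N\gamma-\ell\binom N2-\si N=\ell\binom{N+1}2$. The corresponding sum for $V$ is $-\ell\binom{N+1}{2}$, so
\begin{equation}\label{eq_rank}
\rk(S)=\sum_{(\be,j)\in S\setminus V}\be\;-\sum_{(\be,j)\in V\setminus S}\be .
\end{equation}

The $d\ell$ \emph{runners} $R_{ij}=\{(i+kd,j-k)\mid k\in\Z\}$ partition $\Z\times\Z/\ell\Z$, and the map $(\be,j)\mapsto(\be-d,j+1)$ acts on each of them by $k\mapsto k-1$. Thus the spetsial $d$-cores are exactly the sets $S(x)$, with $x$ uniquely determined, and $V=S(0)$. To pass from $V$ to $S(x)$ on $R_{ij}$, we add the beads with $0\leq k<x_{ij}$ or remove those with $x_{ij}\leq k<0$. In either case the runner contributes $x_{ij}$ to \eqref{eq_charge} and $d\binom{x_{ij}}2+i\,x_{ij}$ to \eqref{eq_rank}.
\end{proof}

\section{Positivity for cocores and spetsial cores}

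\subsection{Sums of three squares}

We use the following classical result.

\medskip

\emph{Legendre's Three-Square Theorem.} The natural numbers that are not sums of three squares are exactly those of the form $4^u(8w+7)$ with $u,w\in\N$.

\begin{Lem}\label{lem_ternary}
Each of the polynomials
\[
P_1=a^2+a+b^2+c^2,\qquad P_2=a^2+a+b^2+b+c^2,\qquad P_3=\tfrac12(a^2+a+b^2+b+c^2+c)
\]
takes every value $m\in\N$ at some $(a,b,c)\in\Z^3$ with $a+b+c$ even.
\end{Lem}

\begin{proof}
The numbers $4m+1$, $4m+2$ and $8m+3$ are sums of three squares. Reducing modulo $4$, the number of odd squares is one, two and three respectively. Now use
\begin{align*}
4P_1+1&=(2a+1)^2+(2b)^2+(2c)^2,\\
4P_2+2&=(2a+1)^2+(2b+1)^2+(2c)^2,\\
8P_3+3&=(2a+1)^2+(2b+1)^2+(2c+1)^2.
\end{align*}
If $a+b+c$ is odd, replace $a$ by $-1-a$.
\end{proof}

\subsection{Cores of every rank}

\begin{Thm}[Gerber--Norton]\label{thm_main}
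Let $\ell\geq2$, $d\geq1$ and $\si\in\{0,1\}$. Then $z^\ell_{d,\si}(n)>0$ for all $n\in\N$ if and only if $d\geq2$ or $\ell\geq5-\si$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop_param}, we must decide whether $F$ takes every value $n\in\N$ on the arrays with sum $\si$. The zero array deals with $\si=n=0$. We write $x_i$ for the pair $(x_{i1},x_{i2})$, and all entries that we do not specify are $0$.

\medskip

\emph{Case $d\geq3$.} For $t\in\Z$, the following pairs contribute to the sum and to $F$ as shown.
\[
\begin{array}{l|cccc}
\hline
x_i & (t,-t) & (t+1,-t) & (t,-t-1) & (1+t,1-t)\\
\hline
\text{sum} & 0 & 1 & -1 & 2\\
F & dt^2 & d(t^2+t)+i & d(t^2+t)+d-i & dt^2+2i\\
\hline
\end{array}
\]
Write $n=dm+r$ with $m\in\N$, where $0\leq r<d$ if $\si=1$, and $0<r\leq d$ if $\si=0$. Take the array given by the appropriate line below. The indices $i,i'$ are chosen so that the three indices in that line are distinct, which is possible since $d\geq3$.
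\[
\begin{array}{ll|lll|l}
\hline
\si & r & \multicolumn{3}{l|}{\text{array }x} & F(x)\\
\hline
1 & 0\leq r<d & x_r=(a+1,-a) & x_i=(b,-b) & x_{i'}=(c,-c) & dP_1+r\\
0 & 0<r<d & x_0=(a+1,-a) & x_{d-r}=(b,-b-1) & x_i=(c,-c) & dP_2+r\\
0 & r=d & x_1=(a,-a-1) & x_{d-1}=(b,-b-1) & x_0=(1+c,1-c) & dP_2+d\\
\hline
\end{array}
\]
Its sum is $\si$, and Lemma~\ref{lem_ternary} provides $a,b,c$ for which $F(x)=dm+r=n$.

\medskip

For the two remaining cases, let $a+b+c=2h$ be even and put
\[
y=(y_1,y_2,y_3,y_4)=(a-h,\;b-h,\;c-h,\;h+\si).
\]
This vector has sum $\si$, and every vector in $\Z^4$ with sum $\si$ arises in this way (take $h=y_4-\si$). Expanding and using $\si^2=\si$, we get
\begin{equation}\label{eq_four}
2\sum_{k=1}^4\binom{y_k}{2}=a^2+b^2+c^2+\si(a+b+c).
\end{equation}

\emph{Case $d=2$.} If $x_0$ and $x_1$ together consist of the four entries of $y$, then $F(x)$ is \eqref{eq_four} plus the sum of the pair $x_1$. For $\si=0$, take $x_1=(y_1,y_4)$, whose sum is $a$; then $F(x)=P_1$. For $\si=1$, take $x_1=(y_1,y_2)$, whose sum is $-c$; then $F(x)=P_2$. Lemma~\ref{lem_ternary} applies to both.

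\medskip

\emph{Case $d=1$.} Here $x$ is a vector in $\Z^\ell$. For $\si=1$ and $\ell\geq4$, the choice $x=y$ gives $F(x)=P_3$. For $\ell\geq5$, appending an entry $-1$ to this vector gives sum $0$ and $F(x)=P_3+1$. By Lemma~\ref{lem_ternary}, all ranks therefore occur when $\ell\geq5-\si$.

Conversely, if $\si=1$ and $\ell\leq3$, then $2F(x)+1=\sum_j x_{0j}^2$ is a sum of three squares. It is never $7$, so rank $3$ is missed. If $\si=0$ and $\ell\leq4$, we pad $x$ with zeros to length $4$, and \eqref{eq_four} shows that $2F(x)$ is a sum of three squares. It is never $28$, so rank $14$ is missed.
\end{proof}

\begin{Exa}
Let $\ell=2$, $d=5$, $\si=1$ and $n=23=5\cdot4+3$. As $4=P_1(1,1,1)$, we may take $x_3=(2,-1)$ and $x_0=x_1=(1,-1)$. The rows of $S(x)$ are
\[
\{3,1,0,-1,-3,-6,-7,\ldots\}\qquad\text{and}\qquad\{8,-1,-2,\ldots\},
\]
so we obtain the $5$-cocore $|((4,3^3,2),(8)),(0,1)\rangle$, of rank $23$.
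\end{Exa}

\begin{Rem}\label{rem_legendre}
For $(\ell,d,\si)=(2,2,0)$, $(2,2,1)$ and $(4,1,1)$, every array with sum $\si$ is of the form used in the proof. These three cases of Theorem~\ref{thm_main} thus imply that $P_1$, $P_2$ and $P_3$ take all values in $\N$, and so that all numbers $4m+1$, $4m+2$ and $8m+3$ are sums of three squares. Multiplying by powers of $4$ gives the hard direction of Legendre's theorem. Any proof of Theorem~\ref{thm_main} must therefore use that theorem or reprove it.
\end{Rem}

\begin{Rem}
The product formula of \cite[\S3.2 and \S4.2]{GN} for $\si\in\{0,1\}$ can also be read off from $F$. Fix $j$ and put $\tau_j=\sum_i x_{ij}$. The bijection
\[
(x_{0j},\ldots,x_{d-1,j})\longmapsto(x_{d-1,j}+1,x_{0j},\ldots,x_{d-2,j})
\]
adds $\tau_j$ to $F$ and adds $1$ to $\tau_j$. By \cite[Bijection 2]{GKS1990}, the vectors with $\tau_j=0$ contribute the generating function $\mathsf{c}_d(q)$ of $d$-core partitions. Those with any given sum $\tau_j$ hence contribute $q^{\binom{\tau_j}{2}}\mathsf{c}_d(q)$, and
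\[
\sum_{n\in\N}z^\ell_{d,\si}(n)q^n=\mathsf{c}_d(q)^\ell\sum_{\tau_1+\cdots+\tau_\ell=\si}q^{\binom{\tau_1}2+\cdots+\binom{\tau_\ell}2}.
\]
\end{Rem}

\section{Applications to defect $0$ blocks}\label{sec_appl}

\subsection{Cocores with a prescribed charge}

From now on, $\ell=2$.

\begin{Prop}\label{prop_charge}
\begin{enumerate}
\item If $d\geq2$, there are $d$-cocores of every rank $n\geq0$ with charge $(0,0)$, and likewise with charge $(1,0)$.
\item If $d\geq3$, there are $d$-cocores of every rank $n\geq1$ with charge $(1,-1)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Each runner alternates between the two rows. Raising $x_{i1}$ from $k$ to $k+1$ thus adds $(-1)^k$ to $\si_1-\si_2$, and raising $x_{i2}$ in the same way subtracts $(-1)^k$. Writing $\overline{t}\in\{0,1\}$ for the parity of $t$, we find that the charge of $S(x)$ satisfies
\[
\si_1-\si_2=\sum_{i=0}^{d-1}\left(\overline{x_{i1}}-\overline{x_{i2}}\right).
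\]
A pair $x_i$ with even sum contributes $0$. A pair with odd sum contributes $\pm1$, and we can choose the sign by swapping its entries, which changes neither $F$ nor $\si$. In the proof of Theorem~\ref{thm_main}, the arrays for $d\geq2$ have exactly one pair with odd sum if $\si=1$, and none or two if $\si=0$. They have two if $\si=0$, $d\geq3$ and $n\geq1$. Both statements follow.
\end{proof}

\subsection{Unipotent blocks of orthogonal groups}

Let $v$ be an odd prime power, let $l\nmid v$ be an odd prime, and write $e$ for the order of $v$ modulo $l$. Gerber and Norton conjectured that $\mathrm{O}^+_{2n}(v)$ has a unipotent $l$-block of defect $0$ in every rank $n\geq1$ exactly when $e\geq3$, and that $\mathrm{O}^-_{2n}(v)$ does exactly when $e=3$ or $e\geq5$. Their results cover odd $e$ and $e\leq4$, as well as one of the two families when $4$ divides $e$ \cite[\S3.3]{GN}. The next statement contains all remaining cases.

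\begin{Cor}
If $e\geq6$ is even, then for every $n\geq1$ both $\mathrm{O}^+_{2n}(v)$ and $\mathrm{O}^-_{2n}(v)$ have a unipotent $l$-block of defect $0$.
\end{Cor}

\begin{proof}
We use the standard dictionary of \cite{Lusztig1977,FS1989}, in the form recalled in \cite[\S3.3]{GN}. A symbol of rank $n$ and charge $(t,-t)$ labels a unipotent character of $\mathrm{O}^+_{2n}(v)$ if $t$ is even, and of $\mathrm{O}^-_{2n}(v)$ if $t$ is odd. For $e=2d$, this character has defect $0$ when the symbol is a $d$-cocore. Proposition~\ref{prop_charge} provides such symbols with $t=0$ and with $t=1$.
\end{proof}

\subsection{Blocks of cyclotomic Hecke algebras}

A bipartition $\bla$ is an \emph{$(e,\bs)$-core} if the rows $S^1,S^2\subset\Z$ of the symbol of $|\bla,\bs\rangle$ satisfy $S^1\subseteq S^2\subseteq S^1+e$. These bipartitions label the defect $0$ blocks of the level $2$ cyclotomic Hecke algebras with parameters $(e,\bs)$ \cite{JL2021}.

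\begin{Cor}
Let $d\geq2$, and let $s\in\{d-2,d-1,d\}$ be positive. Then there is a $(2d,(0,s))$-core of every size $n\in\N$.
\end{Cor}

\begin{proof}
Comparing definitions, $|\bla,\bsig\rangle$ is a $d$-cocore if and only if $\bla$ is a $(2d,(0,d-\si_1+\si_2))$-core. For $\bsig=(0,0)$, $(1,0)$ and $(1,-1)$, formula \eqref{eq_rank} gives rank $|\bla|$, $|\bla|$ and $|\bla|+1$ respectively. Now apply Proposition~\ref{prop_charge}.
\end{proof}

The cases $(2d,s)=(4,1)$, $(4,2)$ and $(6,2)$ were proved in \cite[\S5]{GN}, where the cases $(6,1)$ and $(6,3)$ were conjectured.

\end{document}
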